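\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\Pd}{\mathcal{P}_d}
\newcommand{\re}{\mathbb{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Asymptotics of the Stein--Wainger integral]{An asymptotic formula for the Stein--Wainger oscillatory integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 42A50; Secondary 42B20, 30C85}

\begin{abstract}
Write $K_d$ for the supremum of $\big|p.v.\int_\re e^{iP(t)}\,dt/t\big|$ over the real polynomials $P$ of degree at most $d$. Stein and Wainger showed that $K_d$ is finite, and Parissis showed that it lies between two constant multiples of $\log d$. We prove that
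$$K_d=2\log d+c_*+O(d^{-\tau})$$
for some absolute constants $c_*\in\re$ and $\tau>0$.
\end{abstract}

\maketitle

\section{Introduction}

Write $\Pd$ for the set of real polynomials in one variable whose degree does not exceed $d$. This paper is concerned with the growth of
$$K_d=\sup_{P\in\Pd}\bigg|p.v.\int_\re e^{iP(t)}\frac{dt}{t}\bigg|.$$

Stein and Wainger \cite{SW} proved that the integrals of $e^{iP(t)}/t$ over $\epsilon\le|t|\le R$ are bounded uniformly in $\epsilon$, $R$ and $P\in\Pd$. Parissis \cite{P} confirmed a conjecture of Carbery, Wainger and Wright by showing that $c_1\log d\le K_d\le c_2\log d$ with absolute constants $c_1,c_2>0$. Later work has treated homogeneous kernels in several variables \cite{PP}, phases with a given number of monomials \cite{G}, and phases in Denjoy--Carleman classes \cite{ZZ}. For $K_d$ itself we know of no improvement on \cite{P}. The upper bound there, like its simplified version in \cite{PP}, loses a constant each time the degree is doubled, and so gives only the order of magnitude.

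We find the sharp constant in front of the logarithm, and we show that the remainder converges at a power rate.

\begin{theorem*}
There are absolute constants $c_*\in\re$ and $\tau>0$ such that
$$\sup_{P\in\Pd}\bigg|p.v.\int_\re e^{iP(t)}\frac{dt}{t}\bigg|=2\log d+c_*+O(d^{-\tau}).$$
\end{theorem*}

The proof does not evaluate $c_*$ or give the best $\tau$. The leading term carries over to every odd kernel in higher dimensions.

\begin{corollary}\label{cor}
Let $\mathcal K$ be odd and homogeneous of degree $-m$ on $\re^m$, with $\mathcal K\in L^1(S^{m-1})$. As $d\to\infty$,
$$\sup_P\bigg|p.v.\int_{\re^m}e^{iP(x)}\mathcal K(x)\,dx\bigg|=\big(\|\mathcal K\|_{L^1(S^{m-1})}+o(1)\big)\log d,$$
where $P$ runs over the real polynomials on $\re^m$ of degree at most $d$.
\end{corollary}

Oscillation will be used through the following form of van der Corput's lemma. It follows on writing the integrand as $(e^{iP})'/(itP')$ and integrating by parts.

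\begin{proposition}[van der Corput]\label{vdc}
If $tP'(t)$ is monotonic and $|tP'(t)|\ge A>0$ on an interval $I$, then $\big|\int_Ie^{iP(t)}\,dt/t\big|\le3/A$.
\end{proposition}

Sections \ref{s.low} and \ref{s.up} prove that $K_d=2\log d+O(1)$. As in \cite{P,PP}, the lower bound comes from approximating a step function, and the upper bound from the logarithmic measure of a set where $P'$ is small. In place of induction on the degree, we compute this measure by an identity for the Green function of the set. The identity rests on the exponential representation of Herglotz functions \cite{AD}, used much as in spectral theory \cite{C}. For related links between the density of a set and its Green function, see \cite{A,T}.

Section \ref{s.near} describes the nearly extremal polynomials. Over long ranges of scales, their derivative is small either on both half-lines or on just one of them. In Section \ref{s.const} we cut such a polynomial at a suitable scale and continue it by constants. This changes the degree at almost no cost and yields the constant term.

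\begin{notation}
The letters $c,C$ stand for positive absolute constants whose values may vary. We write $A\lesssim B$ for $A\le CB$, and $A\sim B$ for $A\lesssim B\lesssim A$. For $Y\subset\re$, $|Y|$ is the Lebesgue measure and $\ell(Y)=\int_Ydx/|x|$ is the logarithmic measure. The Chebyshev polynomial of degree $n$ is $T_n$. We set
$$J_Y(P)=p.v.\int_Y\cos P(t)\,\frac{dt}{t},\qquad J(P)=J_\re(P).$$
Since a constant can be added to $P$, we have $K_d=\sup_{P\in\Pd}J(P)$.
\end{notation}

\section{The lower bound in the Theorem}\label{s.low}

We first show that it is enough to control a polynomial on a bounded interval. The rest of the line can be removed by averaging.

\begin{lemma}\label{trunc}
If $n\ge2$, $P\in\mathcal P_n$ and $0<a\le a'$, then
$$J_{[-a,a']}(P)\le K_n+C\Big(\frac{a'}{n^2a}\Big)^{2/3}\log n.$$
\end{lemma}

\begin{proof}
Transplant $T_n$ affinely to $[-a,a']$, subtract its value at $0$, and call the result $T$. On $[-a,a']$ we have $|T(t)|\le\min(2,2n^2|t|/a')$. At distance $s$ from this interval, $|T|\ge n^2s/a'$, because $|T_n(x)|\ge1+n^2(|x|-1)$ for $|x|\ge1$.

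Average the inequality $J(P+\theta T)\le K_n$ over a centered Gaussian $\theta$ of variance $2\nu^2$. The truncated integrals are uniformly bounded by \cite{SW}, so dominated convergence gives
$$p.v.\int_\re\cos P(t)\,e^{-\nu^2T(t)^2}\frac{dt}{t}\le K_n.$$
The left side differs from $J_{[-a,a']}(P)$ by at most
$$\nu^2\int_{-a}^{a'}T(t)^2\frac{dt}{|t|}+\frac2a\int_0^\infty e^{-(\nu n^2s/a')^2}ds\lesssim\nu^2\log n+\frac{a'}{n^2a\nu}.$$
Take $\nu^3=a'/(n^2a)$.
\end{proof}

\begin{proposition}\label{lower}
We have $K_d\ge2\log d-C$.
\end{proposition}

\begin{proof}
Define an odd polynomial $p\in\Pd$ by
$$p(\sin\theta)=2\sum_{1\le k\le d,\ k\text{ odd}}\frac{\sin k\theta}{k}.$$
For $0<\theta\le\pi/2$ the full series has sum $\pi/2$, and summation by parts gives $|p(t)-\pi/2|\lesssim1/(dt)$ for $0<t\le1$. Also $|p(t)|\le2d|t|$ on $[-1,1]$. Hence
$$J_{[-1,1]}(p-\pi/2)=2\int_0^1\frac{\sin p(t)}{t}\,dt\ge2\log d-C.$$
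Now apply Lemma \ref{trunc} with $a=a'=1$.
\end{proof}

\section{The upper bound in the Theorem}\label{s.up}

We begin with some potential theory. Let $E\subset\re$ be a finite union of nondegenerate compact intervals, $\mu$ its equilibrium measure, and $g$ the Green function of $\overline{\mathbb C}\setminus E$ with pole at infinity. Put
$$u=d\cdot g,\qquad F(z)=d\int\frac{d\mu(x)}{x-z}.$$
The function $u$ is continuous, nonnegative, symmetric about $\re$, and zero on $E$. Off $E$ it is harmonic, with $u_x-iu_y=-F$. In particular $u_y=\Im F>0$ in the upper half-plane. We use two classical facts. The Bernstein--Walsh inequality \cite[Theorem 5.5.7]{R} states that
$$|S(z)|\le e^{u(z)}\max_E|S|\qquad(S\in\Pd,\ z\in\mathbb C).$$
Secondly (see \cite[\S14]{W}),
$$F(z)=-d\,\prod_j(z-z_j)\Big/\sqrt{\prod\nolimits_k(z-e_k)},$$
where the $e_k$ are the endpoints of $E$ and there is one point $z_j$ in each bounded gap. Thus, with finitely many exceptions, the boundary values from above satisfy
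\begin{equation}\label{arg}
\arg F(x)=\begin{cases}\pi/2,&x\in E,\\ \pi,&x\in U^+=\{x\notin E:u'(x)>0\},\\ 0,&x\in U^-=\{x\notin E:u'(x)<0\}.\end{cases}
\end{equation}
For $0<y\le r$, the Poisson formula and Harnack's inequality give
\begin{equation}\label{mean}
\int_{E\cap[-r,r]}u(x+iy)\,dx\le\int_0^y\!\!\int_{-r}^r\Im F(x+it)\,dx\,dt\lesssim yr|F(ir)|.
\end{equation}

Define
$$G=\{x\in\re\setminus E:xu'(x)<0\},\qquad \eta=\tfrac12\mathbf 1_E+\mathbf 1_G.$$
In the upper half-plane, $\log(-zF(z)/d)$ vanishes at infinity and has bounded imaginary part. By \eqref{arg}, the boundary values of that imaginary part are $-\pi\eta(x)\sgn x$. Therefore
\begin{equation}\label{exp}
F(z)=-\frac dz\exp\bigg(-\int_\re\frac{\eta(x)\sgn x}{x-z}\,dx\bigg),\qquad\Im z>0.
\end{equation}
For $r>0$ let $E_r$ and $G_r$ be the parts of $E$ and $G$ in $\{|x|>r\}$, and let
$$\Lambda(r)=d\exp\bigg(-\int_{|x|>r}\eta(x)\frac{dx}{|x|}\bigg).$$
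In other words,
\begin{equation}\label{identity}
\ell(E_r)=2\log d-2\log\Lambda(r)-2\ell(G_r).
\end{equation}
By \eqref{exp} and $0\le\eta\le1$,
\begin{equation}\label{size}
r|F(ir)|=d\exp\bigg(-\int_\re\frac{|x|\eta(x)}{x^2+r^2}\,dx\bigg)\sim\Lambda(r).
\end{equation}
Taking $y=r$ in \eqref{mean} and using Harnack's inequality again, we get
\begin{equation}\label{dense}
|E\cap[-r,r]|\,u(ir)\lesssim r\Lambda(r).
\end{equation}

Now let $P\in\Pd$. As $K_3$ is finite, we may assume that $\deg P\ge4$. Write
$$Q(z)=zP'(z)=q_1z+q_2z^2+q_3z^3+Q_1(z),$$
where $Q_1$ is divisible by $z^4$. A dilation of the variable does not change $J(P)$. By the intermediate value theorem we can therefore arrange that
$$\max_{|z|=1}|Q_1(z)|=\alpha,\qquad\text{where }\alpha=\max(1,|q_1|,|q_2|,|q_3|).$$
We apply the preceding discussion to the set
$$E=[-1,1]\cup\{t\in\re:|Q(t)|\le|t|^3\},$$
with its isolated points removed.

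\begin{lemma}\label{basic}
With this normalization the following hold.
\begin{itemize}
\item[(i)] $|J_{[-1,1]}(P)|\lesssim1$.
\item[(ii)] $\Lambda(1)\gtrsim1$. For $|z|\ge1$, $|Q(z)|\le7\alpha|z|^3e^{u(z)}$ and $u(z)\lesssim\Lambda(1)|z|$.
\item[(iii)] If $r\ge1$ and $Y$ is an interval containing $[-r,r]$, then
$$J(P)\le J_Y(P)+\ell(E\setminus Y)+C\Lambda(1)r^{-2}.$$
\end{itemize}
\end{lemma}

\begin{proof}
(i) By the Schwarz lemma, $|Q_1(z)|\le\alpha|z|^4$ in the unit disc. If $\alpha=1$, then $|P'|\le4$ on $[-1,1]$ and the claim follows. Otherwise put $m(t)=\max_{j\le3}|q_jt^j|$. On $[-1,1]$ we have $m(t)\ge\alpha|t|^3$ and $|Q|\le4m$. Choose $t_0\in(0,1)$ with $m(t_0)=1$. Then $|P'|\le4/t_0$ on $[-t_0,t_0]$, so this interval contributes $O(1)$.

For $|t|\le c$ we have $|Q_1|+|tQ_1'|\le m/100$. Discard the set $c\le|t|\le1$ and the set where two nonzero terms $|q_jt^j|$ are within a factor $100$ of each other. These have logarithmic measure $O(1)$. What remains of $t_0\le|t|\le1$ consists of $O(1)$ intervals, on each of which $Q$ is monotonic and $|Q|\ge m/2\ge1/2$. Proposition \ref{vdc} applies to them.

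(ii) Since $u(x+iy)$ increases with $|y|$, Harnack's inequality and \eqref{dense} give
$$\max_{|z|\le r}u(z)\lesssim u(ir)\le r\,u(i)\lesssim r\Lambda(1)\qquad(r\ge1).$$
The polynomial $S=Q_1/(\alpha z^3)$ satisfies $|S|\le4$ on $E$. Hence $|S|\le4e^u$, which gives the bound on $Q$. Moreover $S(0)=0$ and $\max_{|z|=1}|S|=1$. The Schwarz lemma gives $8\le\max_{|z|=8}|S|\le4e^{C\Lambda(1)}$, so $\Lambda(1)\gtrsim1$.

(iii) By Cauchy's estimates, each of $Q$, $Q\pm z^3$ and $Q'$ has modulus at least $\alpha/4$ at some point of the closed unit disc. For $s\ge1$ they are bounded by $\alpha e^{Cs\Lambda(1)}$ on $|z|\le7s$, by (ii). Jensen's formula, centered at that point, shows that each has $O(s\Lambda(1))$ zeros in $|z|\le2s$. So $\{s\le|t|\le2s\}\setminus(E\cup Y)$ is a union of $O(s\Lambda(1))$ intervals on which $Q$ is monotonic and $|Q|\ge s^3$. By Proposition \ref{vdc} it contributes $O(\Lambda(1)s^{-2})$. Sum over $s=2^jr$, $j\ge0$, and use $|\cos P|\le1$ on $E\setminus Y$.
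\end{proof}

Take $r=\max(1,\Lambda(1)^{1/2})$ and $Y=[-r,r]$ in (iii). By (i) and (ii), we have $J_Y(P)\le\log\Lambda(1)+C$. Since $\ell(E\setminus Y)\le\ell(E_1)$, the identity \eqref{identity} gives
\begin{equation}\label{upper}
J(P)\le2\log d-\log\Lambda(1)-2\ell(G)+C.
\end{equation}
As $\Lambda(1)\gtrsim1$, this and Proposition \ref{lower} prove that
\begin{equation}\label{first}
K_d=2\log d+O(1).
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor}]
Write $\|\mathcal K\|$ for the norm in $L^1(S^{m-1})$. In polar coordinates the integral is seen to be at most $\frac12\|\mathcal K\|K_d$ in modulus, so \eqref{first} gives the upper bound.

Given $\epsilon>0$, choose a smooth real $\psi$ on the sphere with $\Re\int_{S^{m-1}}e^{i\psi}\mathcal K\ge(1-\epsilon)\|\mathcal K\|$. The function $\psi(x/|x|)\min(1,d|x|/A)$ has Lipschitz constant $O_\psi(d/A)$. If $A$ is large in terms of $\psi,m,\epsilon$, Jackson's theorem gives a real polynomial $P$ of degree at most $d$ within $\epsilon$ of it on the unit ball. By Bernstein's inequality on diameters, $P(x)-P(0)=O_\psi(d|x|)$ for $|x|\le1/2$. Splitting at $|x|=A/d$ and $|x|=1$, we obtain
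$$\Re\ p.v.\int_{\re^m}e^{iP(x)}e^{-|x|^4}\mathcal K(x)\,dx\ge(1-2\epsilon)\|\mathcal K\|\log d-O_{\mathcal K,\epsilon}(1).$$
This integral is a Gaussian average, in $\theta$, of the integrals with phases $P+\theta|x|^2$. The lower bound follows.
\end{proof}

\section{Nearly extremal polynomials}\label{s.near}

From now on $d$ is large, $J(P)\ge K_d-1/d$, and $P$ is normalized as above. Comparing \eqref{upper} with Proposition \ref{lower} gives
\begin{equation}\label{near}
\Lambda(1)\sim1,\qquad\ell(G)\lesssim1.
\end{equation}
We will deduce that $E$ has a simple shape. The reason is that $u$, once it has risen from zero, can return to zero only across a substantial part of $U^-$.

\begin{lemma}\label{local}
There is an absolute constant $M\ge100$ with the following property. Let $E$ be any finite union of nondegenerate compact intervals, $x\in\re$ and $s>0$. If $|U^-\cap[x-Ms,x+Ms]|\le s/M$, then
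$$|U^+\cap[x-s,x]|<s/4\qquad\text{or}\qquad|E\cap[x,x+s]|<s/4.$$
\end{lemma}

\begin{proof}
Suppose that there is a counterexample for each integer $M=j\ge100$, with functions $u_j,F_j$. After an affine change of variable, $x=0$ and $s=1$. Multiply $u_j$ and $F_j$ by a positive constant so that $|F_j(i)|=1$. By \eqref{mean},
\begin{equation}\label{minu}
\min_{0\le x\le1}u_j(x+iy)\le Cy\qquad(0<y\le1).
\end{equation}
Along a subsequence, $u_j\to u$ and $\log F_j\to\log F$ locally uniformly in the upper half-plane, and the boundary values of $\arg F_j$ converge weak-$*$ in $L^\infty(\re)$ to some $\xi$. Then $u_x-iu_y=-F$, and $\arg F$ is the Poisson integral of $\xi$. By \eqref{arg} and our assumptions,
$$\frac\pi2\le\xi\le\pi\quad\text{a.e.},\qquad\int_{-1}^0\xi\ge\frac\pi2+\frac\pi8.$$
The first relation gives $u_x=-\Re F\ge0$. So \eqref{minu} implies $0\le u(x+iy)\le Cy$ for all $x\le0$ and $0<y\le1$. By reflection, $F$ extends analytically across $(-\infty,0)$ and is purely imaginary there. As $F\not\equiv0$, we get $\xi=\pi/2$ a.e. on $(-\infty,0)$. This contradicts the second relation.
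\end{proof}

\begin{proposition}\label{structure}
There is a set $\Omega\subset\re$ with
\begin{equation}\label{omega}
|\Omega\cap\{r\le|x|\le2r\}|\lesssim|G\cap\{r/2\le|x|\le3r\}|\qquad(r>0),
\end{equation}
and there are $O(1)$ disjoint intervals $X\subset[1,\infty)$, covering $[1,\sqrt d\,]$ up to logarithmic measure $O(1)$, such that on each set $(X\cup-X)\setminus\Omega$ the function $\eta$ agrees with one of
$$\tfrac12,\qquad\tfrac12\mathbf 1_{(0,\infty)},\qquad\tfrac12\mathbf 1_{(-\infty,0)}.$$
Furthermore,
\begin{equation}\label{growth}
\alpha\lesssim1,\qquad\sqrt r\lesssim\Lambda(r)\lesssim r\quad(1\le r\le\sqrt d\,).
\end{equation}
\end{proposition}

\begin{proof}
Let $\Omega$ consist of the points $e_k$, $z_j$ and of all $x\ne0$ such that
$$|G\cap[x-s,x+s]|>\frac{s}{2M^2}\qquad\text{for some }0<s\le|x|/2.$$
Then $G\subset\Omega$. The Hardy--Littlewood maximal inequality gives \eqref{omega}, and so $\ell(\Omega)\lesssim1$.

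We claim that there are no points $x_1,x_2\notin\Omega$ with
$$0<x_1<x_2\le\Big(1+\frac1{4M}\Big)x_1,\qquad x_1\notin E,\quad x_2\in E.$$
Suppose that there are. Since $U^-=G$ on the positive axis, the hypothesis of Lemma \ref{local} holds at $x=x_1+s$ and at $x=x_2-s$ whenever $0<s\le x_2-x_1$. For small $s$ we have $[x_1,x_1+s]\subset U^+$. If $U^+$ fills at least $2/3$ of $[x_1,x_1+s]$, the lemma shows that it fills at least $3/4-1/M>2/3$ of $[x_1+s,x_1+2s]$. By repeated doubling, $U^+$ fills at least $2/3$ of $[x_1,x_2]$. Doubling to the left from $x_2$ shows in the same way that $E$ fills at least $2/3$ of $[x_1,x_2]$. This is impossible, and the claim follows.

Consequently, if $0<x_1<x_2$ lie outside $\Omega$, with $x_1\notin E$ and $x_2\in E$, then $\ell(\Omega\cap[x_1,x_2])\ge c$. Otherwise we could go from $x_1$ to $x_2$ through points outside $\Omega$, in steps short enough for the claim. Thus $\eta$ changes value only $O(1)$ times on $[1,\infty)\setminus\Omega$. By reflection the same holds on the negative axis. We can therefore partition $[1,\infty)$ into $O(1)$ intervals $X$ so that $\eta$ is constant, equal to $0$ or $1/2$, on each of $X\setminus\Omega$ and $(-X)\setminus\Omega$.

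Call $X$ \emph{active} if one of these two constants is $1/2$ and $\ell(X)\ge\ell(\Omega)+1$. The active intervals are the ones in the statement. For every other $X$,
\begin{equation}\label{inactive}
\int_{X\cup-X}\eta(x)\frac{dx}{|x|}\lesssim1.
\end{equation}
Since $\Lambda(1)\sim1$ and $\Lambda(\infty)=d$, active intervals exist. They are bounded because $E$ is. If $R$ is the right endpoint of the last one, then $\Lambda(R)\sim d$. By \eqref{near}, $\Lambda(r)\le\Lambda(1)e^{\ell(G)}r\lesssim r$ for all $r\ge1$. Hence $R\gtrsim d$.

Let $a$ be the left endpoint of an active interval. Then
\begin{equation}\label{piece}
|E\cap\{a\le|x|\le Ca\}|\ge a,
\end{equation}
so \eqref{dense} gives $u(ia)\le u(iCa)\lesssim\Lambda(a)$. Suppose that $(a_0,a)$, where $a_0\geq1$, meets no active interval. By \eqref{size} and \eqref{inactive}, $y|F(iy)|\sim\Lambda(a)$ for $a_0<y<a$. By \eqref{exp},
$$0<\Im F(iy)=|F(iy)|\cos\vartheta(y),\qquad|\vartheta(y)|\le\int_\re\frac{y\,\eta(x)}{x^2+y^2}\,dx.$$
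We have $\int_{a_0}^a|\vartheta(y)|\,dy/y\lesssim1$: use \eqref{inactive} for $a_0<|x|<a$, and $\eta\le1$ for the other $x$. Since $\cos\vartheta\ge1-|\vartheta|$,
$$\Lambda(a)\gtrsim u(ia)\ge\int_{a_0}^a\Im F(iy)\,dy\ge c\Lambda(a)\Big(\log\frac a{a_0}-C\Big).$$
So $a/a_0\lesssim1$. The active intervals therefore cover $[1,R]$ up to logarithmic measure $O(1)$. By the definition of $\Lambda$, this also gives $\Lambda(r)\gtrsim\sqrt r$ on $[1,R]$.

It remains to bound $\alpha$. The first active interval starts at some $a\lesssim1$. By \eqref{piece}, $|Q/\alpha|\le C/\alpha$ on a subset of $[-C,C]$ of measure at least $1$. On the other hand, $|Q(z)/\alpha|\le Ce^{C|z|}$ and $\max_{|z|=1}|Q/\alpha|\ge1/4$. Suppose that $\alpha\to\infty$ along a sequence of such polynomials. A subsequence of the functions $Q/\alpha$ would then converge locally uniformly to a nonzero entire function vanishing on a real set of positive measure, which is impossible.
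\end{proof}

\section{The constant term in the Theorem}\label{s.const}

Put $k_d=K_d-2\log d$. We compare different degrees as follows.

\begin{proposition}\label{compare}
There is an absolute $\tau>0$ such that $k_n\ge k_d-Cd^{-\tau}$ whenever $d$ is large and $\sqrt d\le n\le d^2$.
\end{proposition}

This implies the Theorem. Indeed, applying it also with $d$ and $n$ interchanged gives $|k_n-k_d|\lesssim d^{-\tau}$ for $d\le n\le d^2$. Passing through $d,d^2,d^4,\dots$, we get the same estimate for all $n\ge d$. So $k_d$ has a limit $c_*$, and $|k_d-c_*|\lesssim d^{-\tau}$.

We keep the polynomial $P$ of Section \ref{s.near} and fix $n\in[\sqrt d,d^2]$. By Proposition \ref{structure} there is an interval $X\subset[d^{1/10},d^{1/5}]$, with $\ell(X)\gtrsim\log d$, such that $\eta=\eta_0$ on $(X\cup-X)\setminus\Omega$, where $\eta_0$ is one of the three functions listed there. Replacing $P(t)$ by $\pi+P(-t)$ preserves $J(P)$ and reflects $E$. So we may assume that
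$$\eta_0=\tfrac12\ \text{ on }(0,\infty),\qquad\eta_0=\kappa-\tfrac12\ \text{ on }(-\infty,0),\qquad\kappa\in\{\tfrac12,1\}.$$
We measure the distance from $\eta$ to $\eta_0$ at scale $r$ by
$$\gamma(r)=\int_\re|\eta(x)-\eta_0(x)|\frac{r\,dx}{(|x|+r)^2}>0.$$
Formula \eqref{exp} can be written as
$$F(z)=-\frac{\Lambda(r)}{z}\exp\bigg(-\int_\re\Big(\frac1{x-z}-\frac{\mathbf 1_{|x|>r}}{x}\Big)\eta(x)\sgn x\,dx\bigg).$$
With $\eta_0$ in place of $\eta$, the exponential equals $(-z/r)^{1/2}(z/r)^{\kappa-1/2}=-i(z/r)^\kappa$. Let $\varphi$ be the restriction of $(\eta_0-\eta)\sgn x$ to $r/4\le|x|\le8r$. For $\Im z>0$ and $r/2\le|z|\le4r$ we obtain
\begin{equation}\label{model}
F(z)=\frac{i\Lambda(r)}{z}\Big(\frac zr\Big)^\kappa e^{h(z)},\qquad h(z)=\int\frac{\varphi(x)}{x-z}\,dx+O(\gamma(r)),
\end{equation}
where $\|\varphi\|_1\lesssim r\gamma(r)$. Below, $\gamma_0$ is a sufficiently small absolute constant.

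When $\kappa=1/2$ we will discard part of $E$ on the negative axis. The next lemma shows that the loss is of second order.

\begin{lemma}\label{square}
If $\kappa=1/2$ and $\gamma(r)\le\gamma_0$, then $\ell(E\cap[-2r,-r])\lesssim\gamma(r)^2$.
\end{lemma}

\begin{proof}
Write $\gamma=\gamma(r)$, and rescale $z$ and $u$ so that $r=\Lambda(r)=1$. By \eqref{model},
$$F(z)=iz^{-1/2}\big(1+O(\gamma/\Im z)\big)\qquad(\tfrac12\le|z|\le4,\ \gamma\le\Im z\le1).$$
The main term corresponds to $u=2\Im\sqrt z$. Let $-2\le x\le-1$, and integrate from $i$ to $x+i$ and then down to $x+i\gamma$. This gives
$$u(x+i\gamma)\ge u(i)+2-\sqrt2-C\gamma\log(1/\gamma)\ge\tfrac12.$$
Since $\arg F$ is the Poisson integral of a bounded function that equals $\pi\eta$ on the negative axis,
$$\int_{-3}^{-1/2}\Im F(x+i\gamma)\,dx\lesssim\int_{-3}^{-1/2}\arg F(x+i\gamma)\,dx\lesssim\gamma+\int_{-4}^{-1/4}\eta\lesssim\gamma.$$
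For $0<t<\gamma$, the function $\Im F(\cdot+i\gamma)$ is a Poisson average of the positive function $\Im F(\cdot+it)$. It follows that $\int_{-2}^{-1}\Im F(x+it)\,dx\lesssim\gamma$. As $u=0$ on $E$,
$$\tfrac12|E\cap[-2,-1]|\le\int_0^\gamma\!\!\int_{-2}^{-1}\Im F(x+it)\,dx\,dt\lesssim\gamma^2.\qedhere$$
\end{proof}

The polynomial of degree $n$ will be supplied by the following approximation lemma. We prove it at the end of the section.

\begin{lemma}\label{approx}
Let $\lambda$ be large, $\epsilon=\lambda^{-1/3}$, $N\ge\lambda^2$ an integer, and $L=(1-2\epsilon)N/\lambda$. Let $f$ be a real polynomial with $|f'(z)|\le Be^{\lambda|\Im z|}$ on $|z|=1$, where $B\ge1$. Let $v_\pm$ be real numbers with $|v_\pm-f(\pm1)|\le\pi$. Define $\Phi=f$ on $[-1,1]$ and $\Phi=v_\pm$ on $\pm(1,\infty)$. Then there is $p\in\mathcal P_N$, even if $\Phi$ is even, such that
$$|p(t)-\Phi(t)|\lesssim Be^{-c\lambda^{1/3}}\qquad\text{for }-L\le t\le L,\ \big||t|-1\big|\ge\epsilon.$$
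\end{lemma}

\begin{lemma}\label{cut}
Let $b,r\in X$, with $b\le r/4$ and $\gamma(r)\le\gamma_0$. Put $\omega=0$ if $\kappa=1$, and $\omega=\ell(E\cap[-r,-b])$ if $\kappa=1/2$. Then
$$k_n\ge k_d+2\ell(G_r)-\omega-C\big(\gamma(r)+b/r+d^{-c}\big).$$
\end{lemma}

\begin{proof}
If $\kappa=1$, replace $b$ by $0$ throughout this proof. Put $\sigma=\gamma(r)+b/r$.

We first choose a circle along which to cut. The nontangential maximal function of the Cauchy integral is of weak type $(1,1)$, since it is dominated by the maximal Hilbert transform and the Hardy--Littlewood maximal function \cite[Chapter I]{S}. So, for all $\rho\in[r,2r]$ outside a set of measure $r/2$, the Cauchy integral of $\varphi$ is $O(\gamma(r))$ in both cones $|\Re z+b\mp\rho|\le\Im z$. Excluding a further set of measure $O(r\gamma(r))$, we can also require that $\rho-b\in E$, and that $-\rho\in E$ if $\kappa=1$. Fix such a $\rho$.

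The two cones cover the semicircle $z=-b+\rho e^{i\phi}$, $0<\phi<\pi$. On it, \eqref{model} gives
$$\frac{\partial u}{\partial\phi}=\Re\big(-i(z+b)F(z)\big)=\Lambda(r)\Big(\frac\rho r\Big)^\kappa\big(\cos\kappa\phi+O(\sigma)\big).$$
Integrate from $\phi=0$, where $u$ vanishes. If $\kappa=1$ and $\phi>\pi/2$, integrate from $\phi=\pi$ instead. We obtain
\begin{equation}\label{circle}
u(-b+\rho e^{i\phi})\le\lambda\sin\kappa\phi,\qquad\text{where }\lambda=(1+C\sigma)\frac{\Lambda(r)}{\kappa}\Big(\frac\rho r\Big)^\kappa.
\end{equation}
By \eqref{growth}, $d^{1/20}\le\sqrt r\lesssim\lambda\lesssim d^{1/5}$.

Let $\chi(\zeta)=\rho\zeta^{1/\kappa}-b$ and $Y=\chi([-1,1])$. Thus $Y=[-\rho,\rho]$ if $\kappa=1$, and $Y=[-b,\rho-b]$ if $\kappa=1/2$. The set $E$ fills $[r,\rho]$, and also $[-\rho,-r]$ if $\kappa=1$, up to logarithmic measure $O(\gamma(r))$. Hence
$$\ell(E\setminus Y)\le\ell(E_r)-2\kappa\log(\rho/r)+\omega+C\sigma.$$
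Lemma \ref{basic}(iii) and \eqref{identity} now give
\begin{equation}\label{old}
J(P)\le J_Y(P)+2\log\frac{d}{\kappa\lambda}-2\ell(G_r)+\omega+C\sigma+Cd^{-1/5}.
\end{equation}

We next construct the new polynomial. Put $f=P\circ\chi$. By \eqref{circle}, \eqref{growth}, Lemma \ref{basic}(ii) and symmetry,
$$|f'(\zeta)|\le Cr^3e^{\lambda|\Im\zeta|}\qquad(|\zeta|=1).$$
Apply Lemma \ref{approx} with $N=n/\kappa\ge\lambda^2$ and $v_+\in2\pi\mathbb Z$. If $\kappa=1$, take $v_-\in\pi+2\pi\mathbb Z$. If $\kappa=1/2$, then $f$ is even and we take $v_-=v_+$. In both cases $p=\widetilde P\circ\chi$ for some $\widetilde P\in\mathcal P_n$.

Let $Y'=\chi([-L,L])$. Then $\ell(Y'\setminus Y)\ge2\log L$. Apart from neighborhoods of $\chi(\pm1)$ of logarithmic measure $O(\epsilon)$, we have
$$\widetilde P=P+O(1/d)\ \text{ on }Y,\qquad\cos\widetilde P(t)=\sgn t+O(1/d)\ \text{ on }Y'\setminus Y.$$
In particular, since $\alpha\lesssim1$, both $P-P(0)$ and $\widetilde P-P(0)$ are $O(1)$ on $[-1,1]$. By Markov's inequality their derivatives are $O(d^4)$ there. So $|t|\le d^{-5}$ contributes $O(1/d)$ to either principal value. The rest of $Y'$ has logarithmic measure $O(\log d)$, and we conclude that
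$$J_{Y'}(\widetilde P)\ge J_Y(P)+2\log L-Cd^{-c}.$$
Now apply Lemma \ref{trunc} on $Y'=[-a,a']$. The ratio $a'/(n^2a)$ equals $n^{-2}$ if $\kappa=1$. If $\kappa=1/2$, it is at most $4\rho/(\lambda^2b)\lesssim1/b\le d^{-1/10}$. Therefore
$$K_n\ge J_Y(P)+2\log\frac{n}{\kappa\lambda}-Cd^{-c}.$$
Combine this with \eqref{old} and $J(P)\ge K_d-1/d$.
\end{proof}

It remains to find a scale at which the gain $2\ell(G_r)$ pays for the errors. We select it by maximizing a weighted quantity, as one does with P\'olya peaks.

\begin{proof}[Proof of Proposition \ref{compare}]
Let $\beta\in(0,1/4)$ be a small absolute constant, to be fixed last. The constants $c,C$ and the implied constants below do not depend on $\beta$, and $d$ is large in terms of $\beta$. Put
$$D(s)=\int_G\frac{dx}{|x|+s},\qquad\delta(s)=-sD'(s)=\int_G\frac{s\,dx}{(|x|+s)^2}.$$
Comparing integrands, we see that
\begin{equation}\label{D}
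\delta(s)\le2\big(D(s)-D(2s)\big),\qquad\ell(G_s)\ge D(s)-2\delta(s).
\end{equation}
Also $0\le D\le\ell(G)\lesssim1$. Divide $X$ into $O(\beta^{-2})$ pieces of equal logarithmic length, so many that $D$ decreases by at most $\beta^2$ on one of them. Write that piece as $[a/Z,aZ^2]$; then $\log Z\gtrsim\beta^2\log d$. For $a\le s\le aZ$ define
$$\Delta(s)=D(s)-D(aZ^2)+Z^{-\beta/2},\qquad\text{so that}\quad Z^{-\beta/2}\le\Delta(s)\le2\beta^2.$$
Since $\eta=\eta_0$ on $(X\cup-X)\setminus\Omega$, \eqref{omega} gives
\begin{equation}\label{gd}
\gamma(s)\lesssim\delta(s)+1/Z\qquad(a\le s\le aZ).
\end{equation}
By \eqref{D} this is $O(\beta^2)$. So $\gamma(s)\le\gamma_0$ on $[a,aZ]$ if $\beta$ is small.

Let $r$ maximize $s^\beta\Delta(s)$ on $[a,aZ]$, and set $b=\beta\Delta(r)r\le r/4$. From
$$r^\beta\ge r^\beta\Delta(r)\ge(aZ)^\beta Z^{-\beta/2}$$
we get $r\ge a\sqrt Z$, and then $b\ge\beta aZ^{(1-\beta)/2}\ge a$. As $r>a$, the derivative of $s^\beta\Delta(s)$ at $r$ is nonnegative. That is, $\delta(r)\le\beta\Delta(r)$. By \eqref{D} and \eqref{gd},
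$$\gamma(r)+b/r\lesssim\beta\Delta(r),\qquad\ell(G_r)\ge(1-2\beta)\Delta(r)-Z^{-\beta/2}.$$
Maximality also gives
$$\Delta(b)\le(r/b)^\beta\Delta(r)=\beta^{-\beta}\Delta(r)^{1-\beta}\le2\Delta(r)^{3/4}.$$
If $\kappa=1/2$, we use Lemma \ref{square}, \eqref{gd}, and the first inequality in \eqref{D}, which telescopes. They give
$$\omega\lesssim\bigg(\sum_{j\ge0,\ 2^jb\le r}\gamma(2^jb)\bigg)^2\lesssim\Big(\Delta(b)+\frac{\log Z}{Z}\Big)^2\lesssim\Delta(r)^{3/2}\lesssim\beta\Delta(r).$$
For either value of $\kappa$, Lemma \ref{cut} therefore yields
$$k_n\ge k_d+(2-C\beta)\Delta(r)-2Z^{-\beta/2}-Cd^{-c}.$$
Fix $\beta$ so small that $C\beta\le2$. Since $Z\ge d^{c\beta^2}$, the proposition follows.
\end{proof}

Only the approximation lemma is left. Its proof follows the classical method of approximating the Cauchy kernel by polynomials.

\begin{proof}[Proof of Lemma \ref{approx}]
Throughout, $t$ is real, $|t|\le L$ and $||t|-1|\ge\epsilon$. Let $\Gamma$ consist of the unit circle, oriented counterclockwise, and the two rays $\{iy:|y|\ge1\}$, oriented upwards. Let $j=f-v_+$ on the right half of the circle, $j=f-v_-$ on the left half, and $j=v_--v_+$ on the rays. Adding Cauchy's formulas for the three components of $\mathbb C\setminus\Gamma$ gives
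\begin{equation}\label{cauchy}
\Phi(t)=\frac{v_++v_-}2+\frac1{2\pi i}\int_\Gamma\frac{j(z)}{z-t}\,dz,
\end{equation}
with symmetric truncation at infinity. Integrating $f'$ along the circle from $\pm1$ shows that $|j(z)|\lesssim Be^{\lambda|\Im z|}$ on the circle and $|j|\lesssim Be^\lambda$ on the rays.

Let $k=\lfloor(1-\epsilon)N\rfloor$ and $w(y)=k\operatorname{arsinh}(|y|/L)$. We have $k/L\ge(1+\epsilon/2)\lambda$ and $L\ge\lambda/2$. Consequently
$$w(y)\ge\lambda|y|\quad(|y|\le1),\qquad w(y)\ge\lambda+\log|y|\quad(|y|\ge1).$$
Writing $z/L$ as a cosine shows that $|T_k(z/L)|\ge\sinh w(\Im z)$. Put $V_z(t)=1$ if $w(\Im z)\le1$, and $V_z(t)=T_k(t/L)/T_k(z/L)$ otherwise. Then $V_z(z)=1$ and $|V_z(t)|\lesssim e^{-w(\Im z)}$.

Next let $m=\lfloor\epsilon N/2\rfloor$ and
$$H(\zeta)=T_m\Big(1+\frac{\epsilon^2-(\zeta-1)^2}{2L^2}\Big).$$
Then $|H(\pm t)|\le1$. If $z\in\Gamma$ and $\Re z\ge0$, then $\Re\big((z-1)^2\big)\le0$. Since the zeros of $T_m$ lie in $(-1,1)$, it follows that
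$$|H(z)|\ge T_m\Big(1+\frac{\epsilon^2}{2L^2}\Big)\ge\frac12\Big(1+\frac\epsilon L\Big)^m\gtrsim e^{c\epsilon^2\lambda}=e^{c\lambda^{1/3}}.$$
Put $W_z(t)=H(t)/H(z)$ if $\Re z\ge0$, and $W_z(t)=H(-t)/H(-z)$ otherwise. The product $V_zW_z$ has degree at most $k+2m\le N$ and equals $1$ at $z$. Define
$$p(t)=\frac{v_++v_-}2+\frac1{2\pi i}\int_\Gamma j(z)\,\frac{1-V_z(t)W_z(t)}{z-t}\,dz.$$
We have $|z-t|\ge\epsilon$ on the circle and $|z-t|\ge|z|$ on the rays. By \eqref{cauchy} and the bounds above, the integral converges and
$$|p(t)-\Phi(t)|\lesssim Be^{-c\lambda^{1/3}}\Big(\frac1\epsilon+\int_1^\infty\frac{dy}{y^2}\Big).$$
This is the required estimate, after decreasing $c$. The truncated integrals defining $p$ are polynomials of degree less than $N$ that converge at infinitely many points, so $p$ is such a polynomial too. Finally, take the real parts of its coefficients, and take its even part if $\Phi$ is even. Neither operation spoils the estimate.
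\end{proof}

\end{document}
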